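\documentclass{article}
\usepackage{amsmath,amssymb}
\renewcommand{\baselinestretch}{1.2}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\def\E{{\bf E}}
\def\P{{\bf P}}
\def\one{{\bf 1}}
\def\Tree{{\bf T}}
\def\Forest{{\bf F}}
\def\En{{\cal E}}
\def\W{{\cal W}}
\def\tr{\mathop{\rm tr}}
\def\dist{\mathop{\rm dist}}
\def\wt{\mathop{\rm wt}}
\def\Cox{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\large\bf LOCAL TRANSFER-IMPEDANCES AND SHARP\\ APPROXIMATION THEOREMS FOR SPANNING TREES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
Running Head: LOCAL TRANSFER-IMPEDANCES

\bigskip
\noindent{\bf ABSTRACT:}
Let $\Tree$ be the random spanning tree of a network with $n$ vertices and arbitrary conductances. By a theorem of Burton and Pemantle, the marginals of $\Tree$ are minors of the transfer-impedance matrix, whose entries depend on the whole network. For each $r$ we construct a matrix whose entries are computed within distance $2r$ and whose minors are the marginals of a random subforest of $\Tree$. On average the subforest misses fewer than $n/(r+1)$ edges of $\Tree$. It misses fewer than $12n/(r\delta)$ edges when all transition probabilities are at most $1/\delta$, as in a simple graph of minimum degree $\delta$. The first bound is sharp, and no local rule improves the order of the second. The first bound extends to all unimodular random networks.

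We also compare $\Tree$ with the graph in which every vertex chooses one edge independently. On every finite network, one plus the transportation distance between them is within a constant factor of the expected number of components of the latter. For minimum degree $\delta$ the distance is at most $4n\log(\delta+1)/\delta$. This has the optimal order and improves the bound $O(n\log\delta/\sqrt\delta)$ of M\'esz\'aros and Peled.

\section{Introduction}

This paper asks how much of a graph must be inspected in order to know the law of its random spanning tree. We begin with the terms. A {\em network} is a connected, locally finite graph $G=(V,E)$ with at least two vertices and a conductance $c(e)>0$ on each edge. Parallel edges are allowed. Self-edges play no part and are discarded. Write $c(x,y)$ for the total conductance joining $x$ to $y$, and put $c(x)=\sum_y c(x,y)$. The random walk on $G$ has transition matrix $P$ with entries $p(x,y)=c(x,y)/c(x)$. Throughout, $\delta$ is a positive integer such that
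$$p(x,y)\le 1/\delta\quad\mbox{for all } x,y .$$
One may always take $\delta=1$. For a simple graph with unit conductances one may take the minimum degree.

When $G$ is finite, $\Tree$ is a spanning tree chosen with probability proportional to the product of its conductances. For a finite set $S\subseteq V$, let $\Tree_S$ be the spanning tree of the network obtained by identifying all vertices outside $S$. When $G$ is infinite, $\Tree$ is the weak limit of $\Tree_S$ as $S\uparrow V$, the wired spanning forest. Let $S_r(e)$ be the set of vertices at graph distance less than $r$ from an endpoint of the edge $e$.

Burton and Pemantle \cite{BP} proved, for finite graphs and for periodic lattices, that
\begin{equation}\label{BP}
\P(e_1,\ldots,e_k\in\Tree)=\det\big(Y(e_i,e_j)\big)_{i,j\le k}
\end{equation}
for distinct edges $e_1,\ldots,e_k$, where $Y$ is the transfer-impedance matrix. Benjamini, Lyons, Peres and Schramm \cite{BLPS} extended this to all networks. As is pointed out in \cite{BP}, the formula is only half local. It uses few entries of $Y$, but each entry requires the Green's function of the entire graph. Our first purpose is to make the other half local, at the smallest possible cost. If the diameter of $G$ is less than $r$, then $S_r(e)=V$ and there is nothing to do. In all other cases the following holds.

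\begin{thm}\label{main}
Let $G$ be a finite network with $n$ vertices and diameter at least $r\ge1$. Put
$$\epsilon=\min\Big\{\frac1{r+1},\ \frac{12}{r\delta}\Big\}.$$
There is a symmetric matrix $Q$, indexed by the edges, with these properties.
\begin{quote}
$(i)$ $Q(e,e')=0$ unless $e'$ meets $S_{2r}(e)$. The row $Q(e,\cdot)$ is computed from the edges meeting $S_{2r}(e)$ and their conductances, by a rule depending only on $r$ and $\delta$.

$(ii)$ There is a random forest $\Forest$, coupled with $\Tree$, such that
$$\P(e_1,\ldots,e_k\in\Forest)=\det\big(Q(e_i,e_j)\big)_{i,j\le k}$$
for all distinct $e_1,\ldots,e_k$, and
$$\Forest\subseteq\Tree,\qquad \E|\Tree\setminus\Forest|\le\epsilon n-1 .$$

$(iii)$ The numbers $\eta_r(e)=\P(e\in\Tree)-\P(e\in\Tree_{S_r(e)})$ are nonnegative and sum to at most $\epsilon n-1$. For any $B\subseteq E$ and $S=\bigcup_{e\in B}S_r(e)$, the laws of $\Tree\cap B$ and $\Tree_S\cap B$ are within $\sum_{e\in B}\eta_r(e)$ in total variation.
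\end{quote}
\end{thm}

By $(i)$, the restrictions of $\Forest$ to two edge sets at distance at least $2r$ are independent. Nothing is assumed about expansion, growth, maximum degree or the sizes of the conductances. The bound $n/(r+1)-1$ in $(iii)$ cannot be lowered for any $r$. For every $r$ and $\delta$, the order $n/(r\delta)$ cannot be improved by any local rule, even for single edges of simple graphs.

Several forms of locality are already known. Aldous and Lyons \cite{AL} showed that spanning trees converge to the wired forest when finite networks converge locally to an infinite one. Lyons and Thom \cite{LT} showed that invariant determinantal processes on sofic groups are $\bar d$-limits of finitely dependent processes. The preprint \cite{OA} represents invariant determinantal processes on any countable group as factors of independent variables. These statements give no rate. The closest quantitative result we know is due to Li and Yang \cite{LY}. As part of an algorithm for counting spanning trees, they estimate effective resistances from regularized potentials supported on at most $1/\lambda$ vertices, with total error of order $\lambda n$. The order $n/r$ for probabilities of single edges should therefore be credited to them. Theorem~\ref{main} adds one local determinantal law that approximates the whole tree, the factor $1/\delta$, and the matching lower bounds.

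Our second purpose is to find exactly when $\Tree$ is close to a system of independent choices. Let each vertex $x$ independently choose an incident edge $e_x$, taking $e$ with probability $c(e)/c(x)$, and let $\omega=\{e_x:x\in V\}$. For random edge sets $X$ and $X'$, let $\W(X,X')$ be the minimum of $\E|X\triangle X'|$ over all couplings.

\begin{thm}\label{second}
Let $G$ be a finite network with $n$ vertices, and let $\gamma$ be the expected number of components of $(V,\omega)$. Then
\begin{equation}\label{every}
\gamma-1\le\W(\Tree,\omega)\le 98\,\gamma .
\end{equation}
Furthermore,
\begin{equation}\label{degree}
\W(\Tree,\omega)\le 4n\,\frac{\log(\delta+1)}{\delta},
\end{equation}
and the order of this bound is attained by simple graphs of minimum degree $\delta$.
\end{thm}

The left side of (\ref{every}) is the cost of merely making $\omega$ connected. The theorem says that giving it the exact law of $\Tree$ costs only a constant factor more. The subject goes back to the Poisson limit theorem of \cite[Section 5]{BP}, which assumes an estimate on the transfer-impedances. Nachmias and Peres \cite{NP} obtained the Poisson limit at a typical vertex of any almost regular graph of high degree; see also K\'usz \cite{Ku}. M\'esz\'aros and Peled \cite{MP} introduced the comparison in $\W$ and proved $\W(\Tree,\omega)=O(n\log\delta/\sqrt\delta)$ for simple graphs by an entropy argument. They also showed that this implies the limit theorem for regular graphs.

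Section 2 sets up notation and constructs a Green's function of finite range. Section 3 proves Theorem~\ref{main} and a version for infinite networks. Section 4 gives the examples showing sharpness. Section 5 proves (\ref{degree}) by releasing the vertices from the tree one at a time, and Section 6 proves (\ref{every}).

\section{Notation and a Truncated Green's Function}

Orient the edges arbitrarily. For a function $\phi$ on $V$, put
$$\nabla\phi(e)=\sqrt{c(e)}\,\big(\phi(e^-)-\phi(e^+)\big).$$
Let $D$ be the diagonal matrix with entries $c(x)$. Let $L=\nabla^*\nabla=D(I-P)$ and $\En(\phi,\psi)=\langle\nabla\phi,\nabla\psi\rangle$, and write $\En(\phi)$ for $\En(\phi,\phi)$. For $S\subseteq V$, let $Y_S$ be the orthogonal projection of $\ell^2(E)$ onto the closure of
$$\{\nabla\phi:\ \phi\mbox{ has finite support contained in }S\}.$$
The matrix in (\ref{BP}) is $Y=Y_V$. We denote its range by $\bigstar$.

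The walk is $X_0,X_1,\ldots$, and $R_t=\{X_0,\ldots,X_t\}$ is its range. For $x\notin W$, let $\rho(x,W)$ be the probability that the walk from $x$ returns to $x$ before it hits $W$.

A random edge set has {\em kernel} $Q$ if it contains each finite set of edges with probability equal to the corresponding principal minor of $Q$. We use three published facts.
\begin{quote}
(D1) Every operator $0\le Q\le I$ on $\ell^2(E)$ is the kernel of a random set. If $E$ is finite and $Q$ projects onto a space with basis $b_1,\ldots,b_k$, then the set has $k$ elements, and it equals $B$ with probability proportional to $\det(b_i(e))_{i\le k,\,e\in B}^2$ \cite{Ly}.

(D2) If $0\le Q\le Q'\le I$, then the corresponding sets can be coupled so that the first is contained in the second \cite{Ly,BBL}. (See \cite[Theorem 2.1]{LT} for finite $E$; the countable case follows by compactness.)

(D3) $\Tree$ has kernel $Y$, and $\Tree_S$ has kernel $Y_S$ \cite{BP,BLPS}.
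\end{quote}
In the coupling of (D2), an edge $e$ lies in the difference with probability $Q'(e,e)-Q(e,e)$.

Call a stochastic matrix $K$ on $V$ a {\em smoother of range $r$} if
\begin{equation}\label{smoother}
I-K=ML,\quad\mbox{where $M$ is symmetric and $M(x,y)=0$ for $\dist(x,y)\ge r$.}
\end{equation}
For example, $P$ is a smoother of range $1$, with $M=D^{-1}$. One should think of $M$ as the Green's function of a stopped walk and of $K$ as the law of the stopping place. Stopping on exit from a ball about the starting point does not give a symmetric $M$. The next lemma shows that a rule depending only on the set of visited vertices does.

\begin{lem}\label{green}
Let $s\ge0$ be an integer not exceeding the diameter of $G$. Let $f$ be a nondecreasing function on finite sets of vertices with $f(\emptyset)=0$. Suppose that $f(R)\ge1$ whenever $R$ is connected and contains two vertices at distance at least $s$. Put $w_t=(1-f(R_t))_+$ and $w_{-1}=1$, and define
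$$M(x,y)=\frac1{c(y)}\sum_{t\ge0}\E_x[w_t;X_t=y],\qquad
H(x,y)=\sum_{t\ge0}\E_x[w_{t-1}-w_t;X_t=y].$$
Then $H$ is a smoother of range $s$, with $I-H=ML$.
\end{lem}

\noindent{Proof:} The weight $w_t$ vanishes once $R_t$ contains two vertices at distance at least $s$. This happens after a time of finite mean, which is bounded by the cover time if $G$ is finite and by the exit time from a ball otherwise. Hence the sums converge, $H$ is stochastic, and $M(x,y)=0$ for $\dist(x,y)\ge s$.

For a path from $x$ to $y$, the product of $c(x)$ and the probability of the path equals the product of $c(y)$ and the probability of the reversed path. The two paths have the same range. Thus $c(x)c(y)M(x,y)$ is symmetric, and so is $M$. Finally, by the Markov property,
$$(ML)(x,z)=\sum_{t\ge0}\big(\E_x[w_t;X_t=z]-\E_x[w_t;X_{t+1}=z]\big)=\one_{x=z}-H(x,z).$$
\Cox

\section{Local Transfer Impedance}

The plan for Theorem~\ref{main} is as follows. A smoother $K$ acts on $\bigstar$ as a self-adjoint contraction. Subtracting the square of this contraction from $Y$ leaves a kernel $Q\le Y$, and (\ref{smoother}) forces $Q$ to have finite range. The expected number of edges lost is $\tr K^2-1$. It then remains to choose a stopping rule whose stopping place is well spread out.

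\begin{lem}\label{kernel}
Let $K$ be a smoother of range $r$ on a finite or infinite network. Define
$$N=(I+K)M=2M-MLM,\qquad Q=\nabla N\nabla^* .$$
The formula $\hat K\nabla\phi=\nabla K\phi$, for finitely supported $\phi$, defines a self-adjoint contraction $\hat K$ of $\bigstar$. Moreover:
\begin{quote}
$(a)$ $Q=(I-\hat K^2)Y$, and so $0\le Q\le Y$;

$(b)$ $Q(e,e)\le Y_{S_r(e)}(e,e)$ for every edge $e$;

$(c)$ if $G$ is finite, then $\tr(Y-Q)=\tr K^2-1$.
\end{quote}
\end{lem}

\noindent{Proof:} The matrix $K$ preserves finite support, and
$$\En(K\phi,\psi)=\En(\phi,\psi)-\langle ML\phi,L\psi\rangle$$
is symmetric in $\phi$ and $\psi$. Put $a_j=\En(K^j\phi)=\langle K^{2j}\phi,L\phi\rangle$. Since $K$ is stochastic, $a_j\le\|\phi\|_\infty\|L\phi\|_1$. By Cauchy--Schwarz, $a_j^2\le a_{j-1}a_{j+1}$. A bounded log-convex sequence is nonincreasing, so $a_1\le a_0$. This proves the first assertion.

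We have $NL=(I+K)(I-K)=I-K^2$. For finitely supported $\xi\in\ell^2(E)$ and $\phi$, the vector $Q\xi$ lies in $\bigstar$, and
$$\langle Q\xi,\nabla\phi\rangle=\langle\xi,\nabla NL\phi\rangle=\langle\xi,(I-\hat K^2)\nabla\phi\rangle .$$
This gives $(a)$. For $(b)$, let $S=S_r(e)$ and $u=M\nabla^*\one_e$. Then $u$ is supported in $S$, so
$$Q(e,e)=2\langle\nabla u,\one_e\rangle-\|\nabla u\|^2
=2\langle\nabla u,Y_S\one_e\rangle-\|\nabla u\|^2\le\|Y_S\one_e\|^2 .$$
If $G$ is finite, then $\nabla$ identifies $\bigstar$ with the functions on $V$ modulo constants. The trace of a stochastic matrix is one more than its trace on this quotient, which gives $(c)$. \Cox

To gain the factor $1/\delta$, we will measure the range of the walk by the neighborhoods it has met. Let $G$ be finite. For $v\in V$ and $a>0$, put
$$U(v,a)=\{y:p(y,v)>a\}.$$
For nonempty $U\subseteq V$, let $\mu(U)$ be the sum over $v$ of the Lebesgue measure of $\{a:U(v,a)=U\}$. Then
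\begin{equation}\label{mass}
\sum_U\mu(U)=\sum_v\max_y p(y,v)\le\frac n\delta,\qquad
\sum_U\mu(U)|U|=\sum_{y,v}p(y,v)=n .
\end{equation}
Let $\Pi_U(x,y)$ be the probability that the walk from $x$ first meets $U$ at $y$, time $0$ included. The function $\Pi_U\phi$ is harmonic off $U$ and agrees with $\phi$ on $U$. Therefore $\Pi_U$ induces an orthogonal projection on $\bigstar$.

The next lemma says that $\Pi_U$, although of rank $|U|$, has bounded trace on average once it is smoothed by $P$. Its proof rests on the trace computation behind Foster's second identity \cite{Fo}. Identities of this type are also the main tool in \cite{NP}.

\begin{lem}\label{foster}
$\displaystyle\sum_U\mu(U)\tr(P\Pi_UP)\le 3n/\delta$.
\end{lem}

\noindent{Proof:} For $y\in U$ write $\rho_U(y)=(P\Pi_U)(y,y)=\rho(y,U\setminus\{y\})$. We have
$$\tr(P\Pi_UP)=\sum_{y\in U}\sum_z p(y,z)(P\Pi_U)(z,y).$$
If $z\notin U$, then $(P\Pi_U)(z,y)=\Pi_U(z,y)$, so these terms contribute at most $\sum_{y\in U}\rho_U(y)$. The terms with $z\in U$ contribute at most $|U|/\delta$, because $P\Pi_U$ is stochastic. By (\ref{mass}) it suffices to prove
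\begin{equation}\label{rho}
\sum_U\mu(U)\sum_{y\in U}\rho_U(y)\le 2n/\delta .
\end{equation}

Let $\phi_1,\ldots,\phi_{n-1}$ be an $\En$-orthonormal basis of the functions modulo constants. Put $c(U)=\sum_{y\in U}c(y)$ and $m_U\phi=\sum_{y\in U}c(y)\phi(y)/c(U)$. Expanding an arbitrary $\psi$ in the basis gives
$$\sum_i\big(\phi_i(y)-m_U\phi_i\big)^2\ge2\big(\psi(y)-m_U\psi\big)-\En(\psi).$$
For $y\in U$ take $\psi=\Pi_U(\cdot,y)/c(y)$. Then $\psi(y)=1/c(y)$, $m_U\psi=1/c(U)$ and $\En(\psi)=(1-\rho_U(y))/c(y)$. Multiply by $c(y)$ and sum over $y\in U$ to obtain
$$|U|-2+\sum_{y\in U}\rho_U(y)\le\sum_i\sum_{y\in U}c(y)\big(\phi_i(y)-m_U\phi_i\big)^2 .$$
The right side can only increase if the mean $m_U\phi_i$ is replaced by another constant. When $U=U(v,a)$, replace it by $P\phi_i(v)$. Now sum over $v$ and integrate over those $a$ for which $U(v,a)$ is nonempty. The right side becomes
$$\sum_i\sum_{v,y}c(y,v)\big(\phi_i(y)-P\phi_i(v)\big)^2=\sum_i\En\big(\phi_i,(I+P)\phi_i\big)=n-2,$$
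since $\tr P=0$. By (\ref{mass}), the left side is at least $n-2n/\delta$ plus the left side of (\ref{rho}). This proves (\ref{rho}). \Cox

\noindent{Proof} of Theorem~\ref{main}: We first find a smoother $K$ of range $r$ with $\tr K^2\le\epsilon n$. There is one construction for each term in the minimum.

For the first term, apply Lemma~\ref{green} with $f(R)=|R|/(r+1)$ and $s=r$. The weight drops only on the first visit to a vertex, and then by at most $1/(r+1)$. Hence
\begin{equation}\label{flat}
H(x,y)\le\frac1{r+1}\quad\mbox{for all }x,y .
\end{equation}
Taking $K=H$ gives $\tr K^2=\sum_{x,y}H(x,y)H(y,x)\le n/(r+1)$.

For the second term, if $r=1$ take $K=P$, for which $\tr P^2\le n/\delta$. If $r\ge2$, let $\ell=\lfloor(r+1)/3\rfloor$, so that $\ell\ge r/4$. Put
$$f(R)=\frac1\ell\sum_v\max_{y\in R}p(y,v)=\frac1\ell\sum_{U:\,U\cap R\ne\emptyset}\mu(U).$$
Suppose $R$ is connected and contains $x$ and a vertex at distance at least $3\ell-3$ from $x$. Then $R$ contains vertices at distances $0,3,\ldots,3\ell-3$ from $x$. These $\ell$ vertices have disjoint sets of neighbors, so $f(R)\ge1$. Let $H$ and $M$ be given by Lemma~\ref{green} with $s=3\ell-3$, and set $K=PHP$. Since $LP=P^TL$,
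$$I-K=\big[(I+P)D^{-1}+PMP^T\big]L .$$
The matrix in brackets is symmetric and vanishes at distances $3\ell-1$ or more. As $3\ell-1\le r$, the matrix $K$ is a smoother of range $r$.

The drop $w_{t-1}-w_t$ is at most $1/\ell$ times the $\mu$-mass of the sets first met at time $t$. Therefore $H\le\ell^{-1}\sum_U\mu(U)\Pi_U$, entry by entry. All the matrices have nonnegative entries, so
$$\tr K^2\le\frac1\ell\sum_U\mu(U)\tr(K\,P\Pi_UP).$$
On $\bigstar$, the matrix $P\Pi_UP$ induces a positive semidefinite operator, and $\hat K\le I$. Both $P\Pi_UP$ and $KP\Pi_UP$ are stochastic, so it follows that $\tr(KP\Pi_UP)\le\tr(P\Pi_UP)$. By Lemma~\ref{foster},
$$\tr K^2\le\frac{3n}{\ell\delta}\le\frac{12n}{r\delta}.$$

Choose the construction with the smaller bound, and let $Q$ be as in Lemma~\ref{kernel}. In each construction, row $x$ of the matrix $M$ in (\ref{smoother}) is determined by the edges meeting the vertices at distance less than $r$ from $x$. The same is then true of row $x$ of $K$. So row $x$ of $N=(I+K)M$ vanishes at distances $2r$ or more, and is determined by the edges meeting the vertices at distance less than $2r$. This is $(i)$.

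Part $(ii)$ follows from (D1)--(D3) and parts $(a)$ and $(c)$ of Lemma~\ref{kernel}. Part $(b)$ gives $0\le\eta_r(e)\le(Y-Q)(e,e)$, and hence the first statement in $(iii)$. For the second, couple $\Tree_S\subseteq\Tree$ by (D2). For $e\in B$ we have $Y_S\ge Y_{S_r(e)}$, so the two sets disagree at $e$ with probability at most $\eta_r(e)$. \Cox

\noindent{Remark:} For a simple graph with unit conductances and $K=P$, the kernel is $Q=\nabla(I+P)D^{-1}\nabla^*$. Its diagonal entry at $e=xy$ is
$$\frac1{\deg x}+\frac1{\deg y}-\frac2{\deg x\,\deg y}.$$
The first two terms are the approximation to $Y(e,e)$ obtained in \cite[Section 4]{BP} under a mixing condition.

\medskip
We turn to infinite networks. A random rooted network $(G,o)$ is {\em unimodular} \cite{AL} if
$$\E\sum_y\Theta(o,y)=\E\sum_y\Theta(y,o)$$
for every nonnegative, measurable, isomorphism-invariant function $\Theta$ of a network and two of its vertices. Cayley graphs are examples. So are the periodic lattices of \cite{BP}, rooted uniformly in a fundamental domain.

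\begin{thm}\label{infinite}
Let $G$ be an infinite network, and let $Q_r$ be the kernel built from $f(R)=|R|/(r+1)$. Then $Q_r$ has property $(i)$ of Theorem~\ref{main}, $0\le Q_r\le Y$, and $Q_r\to Y$ strongly as $r\to\infty$. If $(G,o)$ is a unimodular random infinite network, then
$$\E\sum_{e\ni o}\eta_r(e)\le\E\sum_{e\ni o}(Y-Q_r)(e,e)\le\frac2{r+1}.$$
\end{thm}

\noindent{Remark:} No moment condition is imposed on the degrees or the conductances, and $(G,o)$ need not be a limit of finite networks.

\medskip
\noindent{Proof:} Property $(i)$ and the bounds $0\le Q_r\le Y$ follow as before. By (\ref{flat}), the entries of $K^2$ are at most $1/(r+1)$. For finitely supported $\phi$ this gives
$$\|\hat K\nabla\phi\|^2=\langle K^2\phi,L\phi\rangle\le\frac{\|\phi\|_1\|L\phi\|_1}{r+1}.$$
The operators $\hat K$ are contractions, so they tend strongly to zero, and $Q_r\to Y$.

Put $\Theta(x,y)=c(x,y)(N(x,x)-N(x,y))$. The sum of $Q_r(e,e)$ over the edges joining $x$ and $y$ is $\Theta(x,y)+\Theta(y,x)$. Also
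$$\sum_y\Theta(x,y)=(NL)(x,x)=1-K^2(x,x).$$
We check that $\Theta$ is absolutely summable. The function $u=N(x,\cdot)$ has finite support, and $Lu=\one_x-K^2(x,\cdot)$. Hence the net current driven by $u$ out of any set of vertices lies in $[-1,1]$. Every edge leaving $\{u\ge u(x)\}$ carries current outward, and every edge leaving $\{u\le u(x)\}$ carries current inward. So the total outflow at $x$ and the total inflow at $x$ are each at most $1$. That is, $\sum_y|\Theta(x,y)|\le2$.

We may therefore apply unimodularity to the positive and negative parts of $\Theta$, obtaining
$$\E\sum_{e\ni o}Q_r(e,e)=2-2\,\E K^2(o,o)\in\Big[2-\frac2{r+1},\ 2\Big].$$
By Fatou's lemma, $\E\sum_{e\ni o}Y(e,e)\le2$. Subtracting, and using Lemma~\ref{kernel}$(b)$, completes the proof. \Cox

We have proved the factor $1/\delta$ only for finite networks. We also do not know whether $\Forest$ can be replaced, with the same order of error, by the output of a rule that reads independent random labels within distance $O(r)$.

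\section{Two Examples}

The first example shows that $n/(r+1)-1$ is sharp. Take a path with $n=m(r+1)$ vertices, where $m\ge2$, and cut it into $m$ blocks of $r+1$ consecutive vertices. Give conductance $1$ to the edges inside blocks and conductance $b$ to the $m-1$ edges between blocks. Such an edge $e$ always belongs to $\Tree$. Identifying the vertices outside $S_r(e)$ leaves a cycle made of $e$ and $2r$ unit edges. Hence $\eta_r(e)=1/(1+2rb)$. As $b\to0$, these terms sum to $m-1=n/(r+1)-1$ in the limit. The example also shows that $\eta_r(e)$ need not be small for every individual edge.

The second example is a {\em ring} of $m$ copies of the complete graph on $\delta+1$ vertices, with unit conductances and $\delta\ge2$. Consecutive copies are joined by one edge, called a link, and the two links at a copy are attached to different vertices. This is a simple graph of minimum degree $\delta$. The resistance across a copy is $2/(\delta+1)$. By the series law, each link belongs to $\Tree$ with probability
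$$1-\frac1{m\beta},\qquad\mbox{where }\beta=1+\frac2{\delta+1}\le2 .$$
Compare the rings with $m=4r$ and $m=8r$. For a link $e$, the edges meeting $S_r(e)$ form the same graph in both rings. The probabilities that $e\in\Tree$ differ by at least $1/(16r)$. So any rule that estimates $\P(e\in\Tree)$ from this graph errs by at least $1/(32r)$ on every link of one of the two rings. Its total error on that ring is at least
$$\frac{n}{32\,r(\delta+1)}.$$
Applied with $r$ and with $2r$, this shows that $(iii)$ and $(ii)$ of Theorem~\ref{main} have the optimal order.

The rings also show that (\ref{degree}) has the optimal order. Each component of $\omega$ contains exactly one cycle of the map that sends $x$ to the other endpoint of $e_x$. All degrees are at most $\delta+1$. So the expected number of such cycles inside one copy is at least
$$\sum_{2\le j\le\sqrt\delta}\frac1j\prod_{i=0}^{j-1}\Big(1-\frac i{\delta+1}\Big)\ge\frac12\log\delta-2 .$$
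A spanning tree must use at least $k-1$ edges outside a spanning subgraph with $k$ components. This proves the lower bound in (\ref{every}) for every network. For the rings it gives
$$\W(\Tree,\omega)\ge\frac n{\delta+1}\Big(\frac12\log\delta-2\Big)-1 .$$

\section{Independent Choices and a High Degree Limit}

From now on $G$ is finite. Write $\Tree^W$ for $\Tree_{V\setminus W}$, the tree with $W$ identified to a point. We pass from $\Tree$ to $\omega$ by moving vertices into $W$ one at a time, letting each choose its edge independently as it goes. The choice of $x$ can close a cycle, and repairing the cycle by Wilson's algorithm may alter many edges. The next lemma shows that, in law, the repair costs only a bounded number of edges.

\begin{lem}\label{one}
Let $x\notin W$, and let $e_x$ be independent of $\Tree^{W\cup\{x\}}$. Then
$$\W\big(\Tree^W,\ \Tree^{W\cup\{x\}}\cup\{e_x\}\big)\le4\rho(x,W).$$
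\end{lem}

\noindent{Proof:} If $W$ is empty, then $\rho(x,W)=1$ and $\Tree^{\{x\}}=\Tree$, so the claim is clear. Otherwise identify $W$ to a vertex $\partial$. Let $\wt(\cdot)$ denote the product of the conductances, and let $Z$ be the total weight of the spanning trees. Below, $F$ ranges over spanning forests with two components, and $C=C(F)$ is the component not containing $\partial$. Let $g$ be the inverse of $L$ restricted to $V\setminus W$. Extend $g$ by zero at $\partial$, and then bilinearly to measures. The all minors matrix tree theorem \cite{Ch} states that
\begin{equation}\label{forest}
Z\,g(\sigma,\sigma')=\sum_F\wt(F)\,\sigma(C)\,\sigma'(C).
\end{equation}

Let $\sigma$ be a nonzero measure on $V\setminus W$. Consider the projection onto
$$\Big\{\nabla\phi:\ \phi(\partial)=0,\ \sum_y\sigma(y)\phi(y)=0\Big\}.$$
The corresponding random set equals $F$ with probability proportional to $\wt(F)\sigma(C)^2$. (Such laws are studied in \cite{KL}.) To see this, note that by (D1) the probability of an edge set of the right size is proportional to its weight times a squared determinant. The rows of this determinant are the signed incidence vectors of the edges and the vector $\sigma$, all restricted to $V\setminus W$. It vanishes if the set contains a cycle. For a forest $F$, it is a linear function of $\sigma$ that vanishes on the vectors orthogonal to $\one_C$ and equals $\pm1$ on a unit mass in $C$. So it is $\pm\sigma(C)$.

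The subspace above has codimension one in the range of $Y_{V\setminus W}$. By (D2), the random forest can be realized as $\Tree^W$ with one edge removed. When $\sigma=\one_x$, the forest has the law of $\Tree^{W\cup\{x\}}$.

Fix a function $h$ on edge sets with $|h(B)-h(B')|\le|B\triangle B'|$ and $\E h(\Tree^W)=0$. By Kantorovich duality, it suffices to show that $\E h(\Tree^{W\cup\{x\}}\cup\{e_x\})\le4\rho(x,W)$. The preceding paragraph and (\ref{forest}) give
\begin{equation}\label{square}
\sum_F\wt(F)\,\sigma(C)^2\,h(F)\le Z\,g(\sigma,\sigma).
\end{equation}
Let $\pi=p(x,\cdot)$, so that $\pi(\{x\})=0$. On $V\setminus W$ we have $\one_x-\pi=L\one_x/c(x)$, whence $g(\one_x-\pi,\pi)=0$. Also $g(y,x)/g(x,x)$ is the probability that the walk from $y$ hits $x$ before $\partial$. Therefore
\begin{equation}\label{gpi}
g(\pi,\pi)=g(\one_x,\pi)=\rho(x,W)\,g(x,x).
\end{equation}
Call this common value $q$. We must show that
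$$\Sigma:=\sum_{F:\,x\in C}\wt(F)\sum_{e\ni x}\frac{c(e)}{c(x)}\,h(F\cup\{e\})\le4Zq,$$
because $\Sigma$ is $Zg(x,x)$ times the expectation in question.

The pairs $(F,e)$ in which $e$ leaves $C$ produce every spanning tree exactly once, with $e$ the first edge on the path from $x$ to $\partial$. Since $\E h(\Tree^W)=0$, they contribute zero. For the other pairs use $h(F\cup\{e\})\le h(F)+1$. Write $\chi=\one_C(x)$. By (\ref{forest}) and then (\ref{square}),
\begin{align*}
\Sigma&\le Zq+\sum_F\wt(F)\,\chi\,\pi(C)\,h(F)\\
&\le 2Zq+\sum_F\wt(F)\,\pi(C)\big(\chi-\pi(C)\big)h(F).
\end{align*}
In the last sum, expand
$$\chi-\pi(C)=\sum_{e=xy}\frac{c(e)}{c(x)}\big(\one_C(x)-\one_C(y)\big).$$
Only edges joining the two components of $F$ contribute, and for fixed $F$ they all contribute with the same sign. In the term for $e$, replace $h(F)$ by $h(F\cup\{e\})$. The sum becomes
$$\frac1{c(x)}\sum_T\wt(T)h(T)\sum_{e=xy\in T}\pi\big(C(T-e)\big)\big(\one_{C(T-e)}(x)-\one_{C(T-e)}(y)\big),$$
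where $T$ ranges over spanning trees. Root $T$ at $\partial$. The inner sum is the $\pi$-mass of the subtree at $x$, minus the masses of the subtrees at the children of $x$. It equals $\pi(\{x\})=0$.

It remains to bound the error made in the replacement, which is at most
$$\sum_F\wt(F)\,\pi(C)\,|\chi-\pi(C)| .$$
Without the absolute value this sum is zero, by (\ref{forest}) and (\ref{gpi}). So it is twice the sum of its terms with $\chi=1$, which is at most $2\sum_F\wt(F)\chi\,\pi(C)=2Zq$. Hence $\Sigma\le4Zq$. \Cox

\begin{cor}\label{telescope}
Let $W_0\subseteq V$, and list the other vertices as $x_1,\ldots,x_k$. Put $W_i=W_0\cup\{x_1,\ldots,x_i\}$. Then
$$\W\big(\Tree^{W_0},\{e_{x_1},\ldots,e_{x_k}\}\big)\le4\sum_{i=1}^k\rho(x_i,W_{i-1}).$$
\end{cor}

\noindent{Proof:} Interpolate through the sets $\Tree^{W_i}\cup\{e_{x_1},\ldots,e_{x_i}\}$, with all parts independent. Adding the same edges to two sets does not increase their symmetric difference. So Lemma~\ref{one} bounds each step. \Cox

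\noindent{Proof} of (\ref{degree}): Take $W_0=\emptyset$ and average Corollary~\ref{telescope} over all orderings of $V$. Let $N_x$ be the number of distinct vertices, including $x$, visited by the walk from $x$ before it first returns. In a uniform ordering, $x$ precedes all the others of these with probability $1/N_x$. Thus
$$\W(\Tree,\omega)\le4\sum_x\E_x[1/N_x].$$
Suppose the walk has not yet returned and has seen $k$ vertices other than $x$, where $1\le k\le\delta$. It steps to $x$ with probability at most $1/\delta$. It steps to another old vertex with probability at most $(k-1)/\delta$. Hence it returns before finding a new vertex with probability at most $1/(\delta-k+1)$. It follows that
$$\P_x(N_x-1>k)\ge\prod_{j=1}^k\frac{\delta-j}{\delta-j+1}=\frac{\delta-k}{\delta}.$$
So $N_x-1$ stochastically dominates a uniform element of $\{1,\ldots,\delta\}$, and
$$\E_x[1/N_x]\le\frac1\delta\sum_{j=2}^{\delta+1}\frac1j\le\frac{\log(\delta+1)}\delta .$$
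\Cox

\section{Counting Components}

We now prove the upper bound in (\ref{every}). The return probabilities in Corollary~\ref{telescope} involve all closed walks, while $\gamma$ counts only the self-avoiding ones. To compare them we kill the walk. We first find killing rates $\kappa$ under which few closed walks intersect themselves. These rates distort the tree too much, but their squares do not, and squaring the rates at most doubles the mass of closed walks, up to an error $O(\gamma)$.

Put $\tau=\tr P^2$. This is twice the expected number of pairs of vertices that choose each other, so
\begin{equation}\label{tau}
\tau\le2\gamma .
\end{equation}
Let $A=D^{1/2}PD^{-1/2}$. It is symmetric, with zero diagonal and spectrum in $[-1,1]$. A function $\kappa\ge0$ on $V$, not identically zero, will be regarded as a diagonal matrix. Define
$$P_\kappa=(I+\kappa)^{-1}P,\qquad\Gamma_\kappa=(I-A+\kappa)^{-1},$$
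$$m(\kappa)=-\log\det(I-P_\kappa)=\sum_{j\ge1}\frac{\tr P_\kappa^j}j .$$
The last quantity is the total mass of the loop measure of the killed walk; see \cite[Chapter 9]{LL}.

\begin{lem}\label{roots}
For every such $\kappa$, $\displaystyle\ \sum_x\kappa_x\Big(\Gamma_\kappa(x,x)-\frac1{1+\kappa_x}\Big)\le\tau$.
\end{lem}

\noindent{Proof:} Let $J=(I+\kappa)^{-1}$ and $\Delta=\Gamma_\kappa-J-JAJ$. Then $\Delta=JA\Gamma_\kappa AJ$ is positive semidefinite. Since $JAJ$ has zero diagonal, the sum to be bounded is $\tr(\kappa\Delta)$. Now $\kappa\le\Gamma_\kappa^{-1}$ and $\Gamma_\kappa^{-1}\Delta=(AJ)^2$. So $\tr(\kappa\Delta)\le\tr(AJ)^2=\tr P_\kappa^2\le\tau$. \Cox

\begin{lem}\label{choose}
There is a nonzero $\kappa$ with $0\le\kappa\le1$ such that $\sum_x\kappa_x^2\le2\tau$ and $m(\kappa)\le\gamma+\tau/2$.
\end{lem}

\noindent{Proof:} Maximize $\log\det(I-A+\kappa)-\sum_x\kappa_x$ over the real vectors $\kappa$ for which $I-A+\kappa$ is positive definite. On this set $\kappa_x>-1$. The function tends to $-\infty$ at the boundary, and by Hadamard's inequality it is at most $\sum_x(\log(1+\kappa_x)-\kappa_x)$. So the maximum is attained. At the maximum, $\Gamma_\kappa(x,x)=1$ for all $x$. Positive definiteness gives $\Gamma_\kappa(x,x)\ge1/(1+\kappa_x)$, so $\kappa\ge0$. Also $\kappa\ne0$, because $I-A$ is singular.

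Let $\rho_x$ be the probability that the killed walk $P_\kappa$ returns to its starting point $x$. Then
$$\frac1{1-\rho_x}=(I-P_\kappa)^{-1}(x,x)=(1+\kappa_x)\Gamma_\kappa(x,x)=1+\kappa_x ,$$
so $\rho_x=\kappa_x/(1+\kappa_x)$. The walk survives its first step with probability $1/(1+\kappa_x)$, which forces $\kappa_x\le1$. Lemma~\ref{roots} now gives
\begin{equation}\label{kappa}
\sum_x\frac{\kappa_x^2}{1+\kappa_x}\le\tau ,
\end{equation}
and hence $\sum_x\kappa_x^2\le2\tau$.

The series for $m(\kappa)$ is a sum over closed walks, each weighted by its $P_\kappa$-probability divided by its length. The self-avoiding closed walks contribute at most $\gamma$, since with $P$ in place of $P_\kappa$ they contribute exactly the expected number of cycles of the choice map. By cyclic rotation, the closed walks that visit $x$ exactly $j$ times contribute $\rho_x^j/j$. Therefore
$$m(\kappa)\le\gamma+\sum_x\sum_{j\ge2}\frac{\rho_x^j}j\le\gamma+\sum_x\frac{\rho_x^2}{2(1-\rho_x)}
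=\gamma+\frac12\sum_x\frac{\kappa_x^2}{1+\kappa_x},$$
and (\ref{kappa}) finishes the proof. \Cox

\begin{lem}\label{squaring}
If $\kappa$ is nonzero and $0\le\kappa\le1$, then $m(\kappa^2)\le2m(\kappa)+9\tau$.
\end{lem}

\noindent{Proof:} Let $\lambda_i$ and $\lambda_i'$ be the eigenvalues of $I-P_\kappa$ and $I-P_{\kappa^2}$, in increasing order. For a unit vector $u$, put
$$a=\langle(I-A)u,u\rangle,\qquad t=\langle\kappa u,u\rangle,\qquad b=\langle\kappa^2u,u\rangle .$$
Then $0\le a\le2$ and $t^2\le b\le t$. The $\lambda_i$ are the minimax values of $(a+t)/(1+t)$, and the $\lambda_i'$ are those of $(a+b)/(1+b)$. If $a\le1$, then
$$\Big(\frac{a+t}{1+t}\Big)^2\le2\,\frac{a+t^2}{1+t^2}\le2\,\frac{a+b}{1+b}.$$
If $a>1$, the outer inequality still holds, since then $(a+t)/(1+t)\le(a+b)/(1+b)\le2$. Hence $\lambda_i^2\le2\lambda_i'$.

Let $\zeta(\lambda)=\lambda-1-\log\lambda\ge0$. The matrices $P_\kappa$ and $P_{\kappa^2}$ have trace zero, so $m(\kappa)=\sum_i\zeta(\lambda_i)$ and $m(\kappa^2)=\sum_i\zeta(\lambda_i')$. If $\lambda_i'\ge1/2$, then $\zeta(\lambda_i')\le(1-\lambda_i')^2$. If $\lambda_i'<1/2$, then
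$$\zeta(\lambda_i')\le-\frac12+\log2-2\log\lambda_i\le2\zeta(\lambda_i)+\frac94\le2\zeta(\lambda_i)+9(1-\lambda_i')^2 .$$
Sum over $i$ and use $\sum_i(1-\lambda_i')^2=\tr P_{\kappa^2}^2\le\tau$. \Cox

\noindent{Proof} of Theorem~\ref{second}: Only the upper bound in (\ref{every}) remains. Take $\kappa$ from Lemma~\ref{choose} and put $\theta=\kappa^2$. Then
$$\sum_x\theta_x\le2\tau,\qquad m(\theta)\le2\gamma+10\tau .$$
Form a network $G'$ by adding a vertex $\partial$, joined to each $x$ with $\theta_x>0$ by an edge of conductance $\theta_xc(x)$. The walk on $G'$ stopped at $\partial$ has transition matrix $P_\theta$. Let $\Tree'$ be the spanning tree of $G'$. Let $\omega'$ consist of the independent choices made in $G'$ by the vertices of $V$. We make three comparisons.

First, $\Tree'\cap E$ has kernel $\nabla(L+\theta D)^{-1}\nabla^*$. This is a positive contraction with range in $\bigstar$, so it is at most $Y$. The edge $x\partial$ belongs to $\Tree'$ with probability $\theta_x\Gamma_\theta(x,x)$. By (D2) and Lemma~\ref{roots},
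$$\W(\Tree,\Tree'\cap E)\le\sum_x\theta_x\Gamma_\theta(x,x)-1\le\sum_x\theta_x+\tau\le3\tau .$$

Second, apply Corollary~\ref{telescope} in $G'$ with $W_0=\{\partial\}$, and write $\rho_i=\rho(x_i,W_{i-1})$. By Cramer's rule, $1-\rho_i$ is the principal minor of $I-P_\theta$ on $V\setminus W_{i-1}$ divided by the one on $V\setminus W_i$. So $\prod_i(1-\rho_i)=\det(I-P_\theta)$, and $\sum_i\rho_i\le m(\theta)$. Therefore
$$\W(\Tree'\cap E,\omega'\cap E)\le4m(\theta)\le8\gamma+40\tau .$$

Third, $\omega$ is obtained from $\omega'\cap E$ by letting each vertex that chose $\partial$ choose again in $G$. Thus $\W(\omega'\cap E,\omega)\le\sum_x\theta_x\le2\tau$.

Adding the three bounds and using (\ref{tau}) gives $\W(\Tree,\omega)\le8\gamma+45\tau\le98\gamma$. \Cox

We close with a criterion that needs no regularity or mixing hypothesis.

\begin{cor}
For a sequence of finite networks with $n\to\infty$, we have $\W(\Tree,\omega)=o(n)$ if and only if $\tr P^2=o(n)$.
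\end{cor}

\noindent{Proof:} The expected number of cycles of length $j\ge2$ in the choice map is at most $\tr P^j/j\le\tau/j$. At most $n/k$ cycles are longer than $k$. Hence $\tau/2\le\gamma\le\tau\log k+n/k$ for every $k\ge1$. Now apply (\ref{every}). \Cox

\end{document}
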